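\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The aggregation equation with strongly singular potentials: global measure solutions and the sharp threshold for weak--strong uniqueness}
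\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the aggregation equation with the attractive force $x/|x|^\beta$. For $\beta\ge3$, a range which contains the Newtonian potential in every dimension $d\ge3$, we prove that every probability measure with finite second moment is the initial datum of a global measure solution. No symmetry is assumed and no defect measure appears: at positive times our solutions are finite systems of sticky particles. In an arbitrarily short time they can approach a measure if and only if it lies below the datum in the convex order. In particular, uniqueness fails for every datum other than a Dirac mass, however smooth. For $1<\beta<3$ and $\beta\le d$ we prove, on the contrary, that bounded compactly supported solutions are unique and stable among measure solutions. Hence, for $1<\beta\le d$, sticky particles converge to the bounded solution for all approximations of the datum with uniformly bounded supports if and only if $\beta<3$. For Newtonian attraction this holds in the plane and in no higher dimension.
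\end{abstract}

\section{Introduction}

We consider the aggregation equation
\begin{equation}\label{agg}
\partial_t\rho=\dv\big((\nabla W*\rho)\rho\big),\qquad t>0,\quad x\in\RR^d,
\end{equation}
for a probability measure $\rho(t)$ with $\rho(0)=\rho^{ini}$. The potential $W$ is radial and attractive, and the model case is
\begin{equation}\label{power}
\nabla W(x)=\frac{x}{|x|^\beta},\qquad \beta\ge1 .
\end{equation}
The value $\beta=1$ gives the pointy potential $W(x)=|x|$. The value $\beta=d$ gives the Newtonian potential, for which \eqref{agg} describes overdamped self-gravitating dust and is also the Keller--Segel model of chemotaxis without cell diffusion. For $\beta\le d$ regular solutions exist for a short time and then blow up \cite{BCL,BLR,BLL}, so that a global theory has to deal with measures.

For pointy potentials such a theory is available. Carrillo, Di Francesco, Figalli, Laurent and Slep\v{c}ev \cite{CDFLS} constructed a unique global gradient flow. Carrillo, James, Lagouti\`ere and Vauchelet \cite{CJLV}, joined by Poyato in an erratum, represented it by Filippov characteristics and proved that it is the only distributional solution. In both works, finite sums of Dirac masses evolve as sticky particles, and these particles converge to the solution however the initial datum is approximated.

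Much less is known for the potentials which come from physics. A first question is whether global measure solutions exist at all. For the Newtonian potential in the plane, the symmetrized nonlinear term has a bounded kernel, and Poupaud \cite{Poupaud} obtained global solutions up to a defect measure; see \cite{DS,LSV} for the case with diffusion. In dimension $d\ge3$ this kernel is of size $|x-y|^{2-d}$, and the natural estimate only bounds the nonlinear term in $L^1$. Bertozzi, Garnett and Laurent \cite{BGL} continued radial solutions past blow-up, and Fl\"uchter \cite{Fluchter} recently studied radial measure solutions with diffusion. We know of no global existence result for general data and the Newtonian potential in dimension $d\ge3$.

A second question is whether the particles converge, at least before blow-up. For $\beta<d$ this is known under a lower bound on the initial distances between particles \cite{Hauray,CCH}. Serfaty \cite{Serfaty} treated the repulsive Coulomb and Riesz cases when the initial energies converge, and Bresch, Jabin and Wang \cite{BJW} treated logarithmic attraction in the presence of noise. These results do not say for which potentials the unconditional convergence found in \cite{CDFLS,CJLV} survives.

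In this paper we answer both questions. We write $\nabla W(x)=g(|x|)\,x$ and use the following assumptions.
\begin{itemize}
\item[{\bf (A0)}] The function $g:(0,\infty)\to(0,\infty)$ is locally Lipschitz and nonincreasing, and $\liminf_{r\to0}r\,g(r)>0$.
\item[{\bf (A1)}] $\liminf_{r\to0}r^3g(r)>0$.
\end{itemize}
Assumption {\bf (A0)} is in force throughout. Both assumptions hold for \eqref{power} with $\beta\ge3$, and for the potentials associated with $-\Delta$ and $-\Delta+1$ in dimension $d\ge3$.

Under {\bf (A1)} we construct a global measure solution for every initial datum with finite second moment, and we determine the closure of the set of states that solutions can reach (Theorem \ref{thm:exist}). The only constraint is that the integrals of convex functions cannot increase, and there is no bound on the speed. For instance, any smooth density in $\RR^3$ can collapse to a point under Newtonian attraction in as short a time as we wish. Below the exponent $3$ we prove weak--strong uniqueness and stability (Theorem \ref{thm:stab}). The threshold for unconditional convergence of particles is therefore $\beta=3$ in every dimension $d\ge3$ (Corollary \ref{cor:threshold}).

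The exponent $3$ is the one at which $W$ ceases to be integrable on a line. If $n$ distinct particles of mass $\eps/n$ lie on a bounded Lipschitz graph, they make the second moment of the whole system decrease at a rate at least $c\,\eps^2\log n$. Hence they cannot remain distinct for long. Normally they merge into a few groups and nothing else happens. But a fixed point argument allows us to space them so that no two neighbours merge before the others. The chain then acts as a string of arbitrarily small mass and arbitrarily large tension, which pulls together whatever is attached to its ends. Strings can in turn be assembled by faster strings, and an infinite sequence of such steps, accumulating at $t=0$, produces an exact solution.

Several earlier ideas are related to ours. An isolated string is a relative of the collinear central configurations of Moulton \cite{Moulton}; see \cite{Lindstrom} for their limit with many bodies. Infinite cascades of sticky collisions were used by Bressan and Nguyen \cite{BN} for pressureless gases. Existence for all data as a by-product of non-uniqueness is familiar from convex integration for the Euler equations \cite{DLS,Wiedemann}, although our construction is different. In the stability proof we use two-particle moments in the spirit of \cite{FJ,FT}, and we handle a logarithmic loss as Yudovich did \cite{Yudovich}.

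Section \ref{sec:def} contains the definitions and the statements. Section \ref{sec:exist} is devoted to existence and non-uniqueness. In Section \ref{sec:stab} we prove the stability estimate and discuss approximations by particles and by pointy potentials. Two elementary lemmas on finite systems are proved in the Appendix.

\section{Measure solutions and sticky particles}\label{sec:def}

We denote by $\calP_2$ the set of probability measures on $\RR^d$ with finite second moment $M_2$, and by $d_W$ the quadratic Wasserstein distance. For two nonnegative measures of equal mass, we write $\nu\preceq\mu$ if $\int\phi\,d\nu\le\int\phi\,d\mu$ for all convex $\phi$. It suffices to test smooth convex functions with bounded Hessian, and the relation is preserved by limits in $\calP_2$.

By Strassen's theorem \cite{Strassen}, two measures in $\calP_2$ satisfy $\nu\preceq\mu$ if and only if they are the laws of random variables $X$ and $Y$ with $\mathbb E[Y|X]=X$. In that case they have the same centre of mass, $\supp\nu$ lies in the closed convex hull of $\supp\mu$, and
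\begin{equation}\label{strassen}
d_W(\nu,\mu)^2\le M_2(\mu)-M_2(\nu).
\end{equation}
A {\it barycentric discretization} of $\mu$ is obtained by taking a finite partition of $\RR^d$ and moving the mass of each cell to its barycentre. It lies below $\mu$ for $\preceq$, and it can be chosen arbitrarily close to $\mu$ in $\calP_2$.

\subsection{Weak formulation}

We set $K(x)=\nabla W(x)$ for $x\ne0$ and $K(0)=0$, and we define
$$
H_\phi(x,y)=\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot K(x-y),\qquad
\calV(\mu)=\iint (x-y)\cdot K(x-y)\,\mu(dx)\mu(dy).
$$

\begin{definition}\label{def:sol}
A curve $\rho\in C([0,T],\calP_2)$ is a measure solution of \eqref{agg} if $\int_0^T\calV(\rho(t))\,dt<\infty$ and, for all $\phi\in C_c^2(\RR^d)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\int\phi\,d\rho(t)=\int\phi\,d\rho(0)-\frac12\int_0^t\!\iint H_\phi(x,y)\,\rho(s,dx)\rho(s,dy)\,ds .
\end{equation}
It is global if this holds for every $T$, and it is a bounded solution if it has a density in $L^\infty((0,T)\times\RR^d)$.
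\end{definition}

When $K$ is bounded, this is the distributional formulation of \cite{CJLV}. For bounded solutions and $\beta\le d$ it is the usual one. Since $|H_\phi(x,y)|\le\|D^2\phi\|_\infty\,(x-y)\cdot K(x-y)$, a cut-off extends \eqref{weak} to all $\phi\in C^2$ with bounded Hessian. As $H_\phi\ge0$ for convex $\phi$, every measure solution satisfies
\begin{equation}\label{virial}
\rho(t)\preceq\rho(s),\qquad M_2(\rho(t))+\int_s^t\calV(\rho(t'))\,dt'=M_2(\rho(s)),\qquad s\le t .
\end{equation}

\subsection{Finite systems}

Let $\calF$ be the set of finitely supported probability measures. Starting from $\nu=\sum m_i\delta_{x_i}\in\calF$ with distinct points, we solve
\begin{equation}\label{ode}
x_i'=-\sum_j m_jK(x_i-x_j)
\end{equation}
on the maximal interval $[0,t_1)$ on which the points stay distinct. There \eqref{weak} and \eqref{virial} hold, and the points stay bounded.

If $t_1<\infty$, then \eqref{strassen} shows that the measure has a limit as $t\uparrow t_1$. Every limit point of $x_i(t)$ is an atom of this limit of mass at least $m_i$. The set of limit points is thus finite, and it is connected, so $x_i(t)$ converges. By maximality some of the limits coincide. We merge the corresponding particles and start again.

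After finitely many steps we obtain a global measure solution $S_t\nu$, and $(S_t)$ is a semigroup on $\calF$. Each initial particle keeps a label and has a continuous trajectory. We equip $\calF$ with the distance
$$
D(\nu,\nu')=d_W(\nu,\nu')+d_H(\supp\nu,\supp\nu'),
$$
where $d_H$ is the Hausdorff distance. The next two lemmas are proved in the Appendix. The constants in the first one do not depend on the number of particles.

\begin{lemma}\label{lem:groups}
Let $\Sigma_1,\dots,\Sigma_q$ be disjoint compact convex sets. There are $\tau_0,C_0>0$, depending only on these sets and on $g$, with the following property. Let $\nu\in\calF$ be supported in their union, and call $l$-th group the particles issued from $\Sigma_l$. For $t\le\tau_0$, the sets $\Sigma_l(t)=\{\dist(\cdot,\Sigma_l)\le C_0t\}$ are disjoint and contain the respective groups. On $\Sigma_l(t)$, the velocity field generated by the other groups is bounded by $C_0$ and is $C_0$-Lipschitz. The barycentre of each group moves with speed at most $C_0$.
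\end{lemma}

\begin{lemma}\label{lem:cont}
Let $\nu_n\to\nu$ in $(\calF,D)$ and $T>0$.
\begin{itemize}
\item[(i)] If atoms $x_n$ of $\nu_n$ converge to an atom $x$ of $\nu$, their trajectories converge uniformly on $[0,T]$. The map $(t,\nu)\mapsto S_t\nu$ is continuous for $D$.
\item[(ii)] For two such sequences of atoms, the minimum of $T$ and of their merging time converges to the same quantity for the limit atoms. (Equal atoms have merging time $0$.)
\item[(iii)] If $s>0$ is smaller than the first collision time of $\nu$, then $S_s\nu_n$ has as many atoms as $\nu$ for $n$ large.
\end{itemize}
\end{lemma}

\subsection{Main results}

We call {\it particle solution} a global measure solution such that $\rho(s)\in\calF$ and $\rho(t)=S_{t-s}\rho(s)$ whenever $0<s\le t$. Thus, after any positive time, it is a classical solution of \eqref{ode} apart from finitely many collisions.

\begin{theorem}\label{thm:exist}
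Let $d\ge1$, let $W$ satisfy {\bf (A0)--(A1)}, and let $\rho^{ini}\in\calP_2$ have centre of mass $\bar x$.
\begin{itemize}
\item[(i)] There exists a global measure solution with datum $\rho^{ini}$, and it can be taken to be a particle solution.
\item[(ii)] Let $\sigma\in\calP_2$. Then $\sigma\preceq\rho^{ini}$ if and only if, for every $\eta>0$, there are a particle solution $\rho$ with datum $\rho^{ini}$ and a time $\tau\in(0,\eta)$ such that $d_W(\rho(\tau),\sigma)<\eta$.
\item[(iii)] For every $\eta>0$ there is a particle solution with datum $\rho^{ini}$ such that $\rho(t)=\delta_{\bar x}$ for $t\ge\eta$. If $\rho^{ini}\ne\delta_{\bar x}$, there are infinitely many solutions.
\end{itemize}
\end{theorem}

By \eqref{strassen} and \eqref{virial}, a regular solution has a limit in $\calP_2$ at its blow-up time. The theorem therefore also continues it for all later times.

\begin{theorem}\label{thm:stab}
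Let $W$ be given by \eqref{power} with $1<\beta<3$ and $\beta\le d$. Let $\rho$ be a bounded solution and $\mu$ any measure solution on $[0,T]$, with $\rho(0)$ and $\mu(0)$ supported in a ball of radius $R_0$. Then
$$
\sup_{t\in[0,T]}d_W(\mu(t),\rho(t))\le C\,d_W(\mu(0),\rho(0))^{\kappa},
$$
where $C,\kappa>0$ depend only on $d$, $\beta$, $R_0$, $T$ and $\|\rho\|_\infty$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $W$ be given by \eqref{power} with $1<\beta\le d$, and let $\rho$ be a compactly supported bounded solution on $[0,T]$, with centre of mass $\bar x$.
\begin{itemize}
\item[(i)] If $\beta<3$, then $\rho$ is the only measure solution with datum $\rho(0)$. If $\nu^N\in\calF$ are supported in a fixed ball and converge to $\rho(0)$, then $S_t\nu^N\to\rho(t)$ in $\calP_2$, uniformly on $[0,T]$.
\item[(ii)] If $\beta\ge3$, there are infinitely many measure solutions on $[0,T]$ with datum $\rho(0)$. There are empirical measures $\nu^N=\frac1N\sum_{i=1}^N\delta_{x_i^N}$ of distinct points in a fixed ball such that $\nu^N\to\rho(0)$, while $S_t\nu^N\to\delta_{\bar x}$ for every $t>0$.
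\end{itemize}
\end{corollary}

The configurations in (ii) are specially arranged, and we make no claim about independently sampled particles. Nor do we propose a principle which selects one solution after blow-up.

\section{Existence and non-uniqueness}\label{sec:exist}

In this section {\bf (A0)} and {\bf (A1)} hold.

\subsection{Chains remain Lipschitz graphs}

Particles placed on a segment do not stay aligned, because the other particles attract them. We first show that they stay on a Lipschitz graph during a time which is independent of their number, masses and spacing. Given a unit vector $e$ and $\kappa>0$, we set
$$
\Gamma_\kappa=\{z\in\RR^d:\ |z-(z\cdot e)e|\le\kappa\,z\cdot e\}.
$$
This is a convex cone, and any two vectors of $\Gamma_1$ have a nonnegative scalar product.

\begin{lemma}\label{lem:cone}
Let $\Sigma$ be a closed segment with direction $e$, and let $E$ be a finite set disjoint from $\Sigma$. There is $\tau_1>0$, depending only on $\Sigma$, $E$ and $g$, such that the following holds for all $\nu\in\calF$ supported in $\Sigma\cup E$. If $x(t)$ and $y(t)$ are trajectories issued from $\Sigma$ with $(y(0)-x(0))\cdot e\ge0$, then $y(t)-x(t)\in\Gamma_1$ for $t\le\tau_1$.
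\end{lemma}

\begin{proof}
The case $d=1$ is clear. Otherwise, apply Lemma \ref{lem:groups} to $\Sigma$ and the points of $E$, and set $\tau_1=\min(\tau_0,1/(6C_0))$. We claim that $y(t)-x(t)\in\Gamma_{3C_0t+\eta}$ for all such pairs, all $t\le\tau_1$ and all $\eta\in(0,1/2)$. This holds at $t=0$ and passes to limits in time. It also implies that only blocks of consecutive particles can merge. It is therefore enough to propagate it on an interval without collisions.

Let $x_1,\dots,x_P$ be the distinct particles of the chain on such an interval, in their order. Fix $\eta$ and put $\kappa(t)=3C_0t+\eta<1$. At the beginning of the interval, all differences $x_{i+1}-x_i$ lie in the interior of $\Gamma_{\kappa}$, by the claim for $\eta/2$. Suppose that $t_*$ is the first time at which one of them, say $z=x_{i+1}-x_i\neq 0$, lies on the boundary. There is then a unit vector $f\perp e$ such that the linear form $\ell_t(\xi)=\kappa(t)\,\xi\cdot e-\xi\cdot f$ satisfies $\ell_{t_*}(z(t_*))=0$. This form is nonnegative on $\Gamma_{\kappa(t)}$, so the derivative of $\ell_t(z(t))$ at $t_*$ is nonpositive.

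Let $b$ be the field generated by the particles issued from $E$, and let $g_{ij}=g(|x_i-x_j|)$. Since $\ell(x_i)=\ell(x_{i+1})$ at $t_*$, this derivative equals
$$
3C_0\,z\cdot e+\ell\big(b(x_{i+1})-b(x_i)\big)+\sum_{j\ne i,i+1}m_j\,(g_{i+1,j}-g_{ij})\,\ell(x_j-x_i).
$$
For $j>i+1$, the vectors $x_j-x_{i+1}$ and $z$ belong to $\Gamma_{\kappa}\subset\Gamma_1$. Hence $|x_j-x_i|\ge|x_j-x_{i+1}|$ and $\ell(x_j-x_i)\ge0$, and the $j$-th term is nonnegative because $g$ is nonincreasing. For $j<i$ both factors change sign, with the same conclusion. Finally, the first two terms add up to at least $3C_0|z|/\sqrt2-\sqrt2\,C_0|z|>0$. This is a contradiction.
\end{proof}

\subsection{Pulling with light strings}

The following statement is the core of the construction. On a segment, any decrease in the convex order can be carried out almost instantly after a small change of the datum, while the other particles hardly move.

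\begin{proposition}\label{prop:string}
Let $\omega$, $\alpha$, $\alpha'$ be finitely supported nonnegative measures with $\omega+\alpha\in\calF$ and $\alpha\preceq\alpha'$. Assume that $\alpha$ and $\alpha'$ are supported in a closed segment $\Sigma$ which does not meet $\supp\omega$. For every $\eta>0$ there are a finitely supported measure $\alpha''\preceq\alpha'$ on $\Sigma$ and a time $\tau\in(0,\eta)$ such that
$$
d_W(\omega+\alpha'',\omega+\alpha')<\eta,\qquad D\big(S_\tau(\omega+\alpha''),\omega+\alpha\big)<\eta .
$$
\end{proposition}

\begin{proof}
We may assume $\alpha\ne\alpha'$. We identify the line containing $\Sigma$ with $\RR$ through the coordinate $x\cdot e$. Using the monotone coupling, we write
$$
\alpha'=\sum_{i=1}^Nm_i\delta_{a_i},\qquad\alpha=\sum_{i=1}^Nm_i\delta_{c_i},
$$
where $m_i>0$, both sequences are nondecreasing, and the pairs $(a_i,c_i)$ are distinct. For measures written in this way, $\alpha\preceq\alpha'$ is equivalent to
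\begin{equation}\label{major}
\Lambda_k:=\sum_{i\le k}m_i(c_i-a_i)\ge0\quad(1\le k<N),\qquad\Lambda_N=0,
\end{equation}
see \cite[Theorem 3.A.5]{SS}. By this criterion, replacing $a_i$ with $(1-\theta)a_i+\theta c_i$ gives a measure between $\alpha$ and $\alpha'$, which is close to $\alpha'$ for small $\theta>0$. We can thus assume $a_1<\dots<a_N$. Below, the constants $C,c$ depend on these data, on $\omega$, $\Sigma$ and $g$, but not on the parameters introduced next.

\medskip
{\bf A family of initial data.}
Fix a small $\eps>0$ and a large integer $n$, and set $\tau=\eps$. We call anchors the particles at $a_1,\dots,a_N$. In each interval $[a_k,a_{k+1}]$ we place $2n$ beads of mass $\eps/n$. They determine $2n+1$ gaps, indexed from left to right by $j=-n,\dots,n$. The central gap has length $s_k(a_{k+1}-a_k)$, and the gap $j\ne0$ has length $(1-s_k)\gamma_{k,j}(a_{k+1}-a_k)$, where
$$
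0\le s_k\le1,\qquad\gamma_{k,j}\ge0,\qquad\sum_{j\ne0}\gamma_{k,j}=1 .
$$
The parameter $z=(s_k,\gamma_{k,j})$ ranges over a compact convex set $Z$. Particles which coincide are merged from the start.

A bead located at $(1-\theta)a_k+\theta a_{k+1}$ takes the fraction $1-\theta$ of its mass from the anchor $k$ and the fraction $\theta$ from the anchor $k+1$. Each anchor keeps a mass at least $m_i-4\eps>0$. The resulting measure $\alpha_z$ satisfies $\alpha_z\preceq\alpha'$ and $d_W(\omega+\alpha_z,\omega+\alpha')\le C\sqrt\eps$.

We let the system evolve from $\omega+\alpha_z$. Let $T_{k,j}(z)$ be the minimum of $\tau$ and of the time at which the two particles bounding the gap $(k,j)$ merge. Let $I_k(z)$ be the sum of the quantities $m\,(x(\tau)-x(0))\cdot e$ over all anchors and beads whose labels precede the central gap of the $k$-th interval, $m$ being the initial mass of the label. Let $I_N$ be the same sum over the whole chain. By Lemma \ref{lem:cont}, all these functions are continuous on $Z$.

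\medskip
{\bf Choice of the parameter.}
Let $F$ be the vector field on $Z$ with component $\Lambda_k-I_k$ in the direction $s_k$ and component $T_{k,j}$ in the direction $\gamma_{k,j}$. Let $\Pi$ be the projection onto $Z$. By Brouwer's theorem, $z\mapsto\Pi(z-F(z))$ has a fixed point $z$, which we fix from now on. It satisfies $F(z)\cdot(z'-z)\ge0$ for all $z'\in Z$. Varying $s_k$, we get
\begin{equation}\label{vi}
s_k<1\ \Rightarrow\ I_k\le\Lambda_k,\qquad\qquad s_k>0\ \Rightarrow\ I_k\ge\Lambda_k .
\end{equation}
Varying $\gamma_{k,\cdot}$, we get $T_{k,j}=\min_{l\ne0}T_{k,l}$ whenever $\gamma_{k,j}>0$. If $\gamma_{k,j}=0$, then $T_{k,j}=0$ and the same equality holds. Hence, for each $k$, the times $T_{k,j}$, $j\ne0$, have a common value $T_k$.

\medskip
{\bf The strings close.}
Let $y_1,\dots,y_n$ be the first $n$ beads of the $k$-th interval. For $t<T_k$, consecutive beads are distinct. By Lemma \ref{lem:cone} they are then all distinct, and
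$$
\sum_{i=1}^{n-j}|y_{i+j}-y_i|\le\sqrt2\sum_{i=1}^{n-j}(y_{i+j}-y_i)\cdot e\le\sqrt2\,j\,(y_n-y_1)\cdot e\le Cj .
$$
By {\bf (A0)--(A1)} we have $r^2g(r)\ge c/r$ for bounded $r$. The Cauchy--Schwarz inequality gives, for $t<T_k$,
$$
\calV\big(S_t(\omega+\alpha_z)\big)\ge\frac{c\,\eps^2}{n^2}\sum_{j=1}^{n-1}\sum_{i=1}^{n-j}\frac1{|y_{i+j}-y_i|}
\ge\frac{c\,\eps^2}{n^2}\sum_{j=1}^{n-1}\frac{(n-j)^2}{j}\ge c\,\eps^2\log n .
$$
From \eqref{virial} we deduce $T_k\le C/(\eps^2\log n)$. We take $n$ so large that this is smaller than $\tau$. Then all gaps, except possibly the central ones, are closed at time $\tau$.

The anchor $i$ and the adjacent half-strings thus occupy a single point at time $\tau$, and their total mass is $m_i+O(\eps)$. Let $\xi_i$ be the $e$-coordinate of this point. We have $\xi_1\le\dots\le\xi_N$, and $\xi_k=\xi_{k+1}$ if $s_k=0$.

\medskip
{\bf The final positions.}
Set $u_0=0$ and
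$$
u_k=\sum_{i\le k}m_i(c_i-\xi_i)=\Lambda_k-I_k+O(\eps),\qquad 1\le k\le N .
$$
Lemma \ref{lem:groups}, applied to $\Sigma$ and the atoms of $\omega$, gives $|I_N|\le C\eps$, so that $|u_N|\le C\eps$. If $s_k=1$, the chain starts in the two disjoint sets $[a_1,a_k]$ and $[a_{k+1},a_N]$, and the same lemma gives $|I_k|\le C\eps$. Together with \eqref{major} and \eqref{vi}, this shows that for all $k<N$
$$
u_k\ge-C\eps,\qquad\text{and}\qquad u_k\le C\eps\ \text{ if }\ \xi_k<\xi_{k+1}.
$$
A summation by parts now yields
$$
\sum_{i=1}^Nm_i(c_i-\xi_i)^2=u_N(c_N-\xi_N)-\sum_{k<N}u_k(c_{k+1}-c_k)+\sum_{k<N}u_k(\xi_{k+1}-\xi_k)\le C\eps .
$$
At time $\tau$, the chain is moreover within $C\eps$ of $\Sigma$, and the atoms of $\omega$ have moved by at most $C\eps$. Hence $\alpha''=\alpha_z$ has the required properties if $\eps$ is small enough.
\end{proof}

\subsection{Approximate reachability}

\begin{proposition}\label{prop:reach}
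Let $\mu\in\calP_2$ and $\nu\in\calF$ with $\nu\preceq\mu$, and let $\eta>0$. There are $\nu'\in\calF$ and $\tau\in(0,\eta)$ such that
$$
\nu'\preceq\mu,\qquad d_W(\nu',\mu)<\eta,\qquad D(S_\tau\nu',\nu)<\eta .
$$
\end{proposition}

\begin{proof}
Let $\calU$ be the set of $\sigma\in\calF$ such that $D(S_\tau\sigma,\nu)<\eta$ for some $\tau\in(0,\eta)$. By Lemma \ref{lem:cont}, it is open and contains $\nu$. The same lemma and the semigroup property give the following consequence of Proposition \ref{prop:string}.
\begin{itemize}
\item[(P)] If $\omega,\alpha,\alpha'$ are as in that proposition and $\omega+\alpha\in\calU$, then $\omega+\alpha''\in\calU$ for some measures $\alpha''\preceq\alpha'$ arbitrarily close to $\alpha'$.
\end{itemize}
We must find elements of $\calU$ which lie below $\mu$ and are arbitrarily close to it. Write $\nu=\sum m_i\delta_{x_i}$. By Strassen's theorem, $\mu=\sum m_i\mu_i$, where $\mu_i\in\calP_2$ has barycentre $x_i$. Replacing each $\mu_i$ with a barycentric discretization, we reduce to the case $\mu=\sum_{j=1}^Jq_j\delta_{y_j}$, with $q_j>0$. If the points $y_j$ lie on a line, we conclude by (P) with $\omega=0$.

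Assume that they do not. Let $\Delta=\{p\in(0,\infty)^J:\sum p_j=1\}$, let $(e_j)$ be the canonical basis of $\RR^J$, and let $Lp=\sum p_jy_j$. The map $L$ has rank at least $2$ on $\{h:\sum h_j=0\}$. Let $\calA$ be the set of finitely supported probability measures $\pi$ on $\Delta$, with barycentre $q$, such that $L$ is injective on $\supp\pi$ and $L_\#\pi\in\calU$.

This set is not empty. Indeed, let $p^i$ be the vector of the weights of $\mu_i$. Since $\calU$ is open, the measure $\sum m_i\delta_{(1-\theta)p^i+\theta q}$ belongs to $\calA$ for small $\theta>0$.

For $\pi\in\calA$, put $Q(\pi)=\int|p|^2d\pi\le1$. We have $L_\#\pi\preceq\mu$ by Jensen's inequality, and
$$
d_W(L_\#\pi,\mu)^2\le\int\sum_jp_j|L(e_j-p)|^2\,d\pi\le\|L\|^2\big(1-Q(\pi)\big).
$$
It remains to prove that $\sup_\calA Q=1$.

Let $\pi\in\calA$, let $p$ be an atom of $\pi$ of mass $m$, and let $p_a\ge p_b$ be its two largest coordinates. Then $1-|p|^2\le2(1-p_a)\le2Jp_b$. The vector $h=\frac12p_b(e_a-e_b)$ satisfies $p\pm h\in\Delta$ and $|h|>p_b/2$. By the rank condition we can perturb $h$, keeping these properties, so that $Lh\ne0$ and the line $Lp+\RR Lh$ contains no other atom of $L_\#\pi$. We apply (P) with
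$$
\alpha=m\,\delta_{Lp},\qquad\alpha'=\tfrac m2\big(\delta_{L(p-h)}+\delta_{L(p+h)}\big),\qquad\omega=L_\#\pi-\alpha ,
$$
and we lift $\alpha''$ to the segment $[p-h,p+h]$. The lifted measure has mass $m$ and barycentre $p$. Substituting it for $m\delta_p$, we get a new element of $\calA$ in which the other atoms are unchanged. If $\alpha''$ is close enough to $\alpha'$, then $Q$ has increased by at least $m|h|^2/2$.

We do this in turn for each of the original atoms of $\pi$. We obtain $\pi'\in\calA$ with
$$
Q(\pi')-Q(\pi)\ge\frac1{32J^2}\int(1-|p|^2)^2\,d\pi\ge\frac{(1-Q(\pi))^2}{32J^2}.
$$
This forces $\sup_\calA Q=1$.
\end{proof}

\subsection{Exact solutions}

We now iterate Proposition \ref{prop:reach} backwards in time.

\begin{proposition}\label{prop:exact}
Let $\rho^{ini}\in\calP_2$ and $\nu\in\calF$ with $\nu\preceq\rho^{ini}$, and let $\eta>0$. There are a particle solution $\rho$ with datum $\rho^{ini}$ and a time $\tau\in(0,\eta)$ such that $D(\rho(\tau),\nu)<\eta$ and $\rho(\tau)$ has as many atoms as $\nu$.
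\end{proposition}

\begin{proof}
For $\sigma\in\calF$, let $\calK(\sigma,\delta)$ be the set of measures in $\calF$ which have as many atoms as $\sigma$ and lie at $D$-distance at most $\delta$ from it. For small $\delta$ this set is compact: its elements have exactly one atom near each atom of $\sigma$, with a mass bounded from below.

We construct measures $\nu_n\preceq\rho^{ini}$ in $\calF$, compact sets $\calK_n=\calK(\nu_n,\delta_n)$ with $0<\delta_n<2^{-n}\eta$, and times $\tau_n$, such that $\nu_0=\nu$ and, for $n\ge1$,
$$
d_W(\nu_n,\rho^{ini})<2^{-n},\qquad0<\tau_n<2^{-n}\eta,\qquad S_{\tau_n}\calK_n\subset\calK_{n-1}.
$$
Suppose that $\calK_{n-1}$ is given. By Lemma \ref{lem:cont}, for small $s>0$ the map $S_s$ sends an open neighbourhood $O$ of $\nu_{n-1}$ into $\calK_{n-1}$. Proposition \ref{prop:reach} gives $\nu_n\preceq\rho^{ini}$, arbitrarily close to $\rho^{ini}$, and an arbitrarily small $s'>0$ such that $S_{s'}\nu_n\in O$. We take $\tau_n=s+s'$, and $\delta_n$ so small that $S_{s'}\calK_n\subset O$.

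The sets $\calK_n$ are compact and nonempty, and the maps $S_{\tau_n}$ are continuous. By the finite intersection property in $\prod\calK_n$, there are $\sigma_n\in\calK_n$ with $S_{\tau_n}\sigma_n=\sigma_{n-1}$ for all $n\ge1$. We set $t_n=\sum_{l>n}\tau_l$ and
$$
\rho(0)=\rho^{ini},\qquad\rho(t)=S_{t-t_n}\sigma_n\quad\text{for }t\ge t_n .
$$
These definitions are compatible, and $\rho$ is a measure solution on each interval $[t_n,\infty)$.

Since $\sigma_n\to\rho^{ini}$ in $\calP_2$, \eqref{virial} gives $\sigma_n\preceq\rho(t)\preceq\rho^{ini}$ for $t\le t_n$, and $\int_0^\infty\calV(\rho(t))\,dt\le M_2(\rho^{ini})$. By \eqref{strassen}, $\rho$ is continuous at $t=0$. We may then let $n\to\infty$ in the weak formulation on $[t_n,t]$, and we obtain \eqref{weak}. The time $\tau=t_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $\sigma\preceq\rho^{ini}$, we apply Proposition \ref{prop:exact} to a barycentric discretization of $\sigma$. This gives (i) and the direct implication in (ii). The converse follows from \eqref{virial}, because the order is closed.

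For (iii) we take $\nu=\delta_{\bar x}$. Then $\rho(\tau)$ has a single atom, which is located at $\bar x$ by conservation of the centre of mass. If $\rho^{ini}\ne\delta_{\bar x}$, the first time at which a solution equals $\delta_{\bar x}$ is positive by continuity. As this time can be arbitrarily small, there are infinitely many solutions on any interval $[0,T]$.
\end{proof}

\section{Stability and approximation}\label{sec:stab}

In the first three subsections we work under the assumptions of Theorem \ref{thm:stab}. By \eqref{virial}, both solutions stay in the given ball of radius $R_0$. We set $w=\mu-\rho$. The constants $C,c$ depend only on $d$, $\beta$, $R_0$ and $\|\rho\|_\infty$.

\subsection{The long range field}

For $0<r\le R$, let $\calT(r,R)$ be the set of functions $\phi\in C^2$ supported in some ball of radius $R$, with $|\nabla\phi|\le1$ and $|D^2\phi|\le1/r$. We define
$$
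\|w\|_r=\sup_{R\ge r}\ \sup_{\phi\in\calT(r,R)}R^{-d}\,\Big|\int\phi\,dw\Big| ,
$$
which is nonincreasing in $r$. For $r\le1$ we have
\begin{equation}\label{compare}
r^d\|w\|_r\le d_W(\mu,\rho),\qquad d_W(\mu,\rho)^2\le C\big(r+\|w\|_r\big).
\end{equation}
Both follow from the Kantorovich duality for Lipschitz functions. For the second one, we cut off the test function and mollify it at scale $r$. The first inequality holds for any two measures in $\calP_2$, and so $\|w(t)\|_r$ is continuous in $t$.

Let $0<r\le e^{-1}$ and $0<\theta\le1$. In the next two lemmas, $J=[t_0,t]\subset[0,T]$ is an interval such that
\begin{equation}\label{boot}
t-t_0\le\frac{\theta}{|\log r|},\qquad\|w(s)\|_r\le r\quad\text{for all }s\in J .
\end{equation}
We write $B_a$ for the ball of radius $a$ centred at $0$. We fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$, and we set
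$$
\zeta_r=\zeta(\cdot/r),\qquad b=-\big((1-\zeta_r)K\big)*\mu,\qquad v=-K*\rho .
$$
The field $b$ is bounded, continuous in time and smooth in space. Let $Y_{s,s'}$ be its flow from time $s$ to time $s'$. Since $K$ is odd, the equation for $\mu$ reads
\begin{equation}\label{split}
\frac d{ds}\int\phi\,d\mu=\int b\cdot\nabla\phi\,d\mu-\frac12\iint\zeta_r(x-y)H_\phi(x,y)\,\mu(dx)\mu(dy).
\end{equation}

\begin{lemma}\label{lem:far}
Under \eqref{boot}, we have $\mu(s)(B(x,R))\le CR^d$ for all $x$, $R\ge r$ and $s\in J$. Moreover, on $J$,
$$
\|\nabla b\|_\infty\le C|\log r|,\qquad\|D^2b\|_\infty\le C/r,\qquad\|b-v\|_\infty\le Cr|\log r| .
$$
If $\theta$ is small enough, then $|\nabla Y_{s,s'}|\le2$ and $|D^2Y_{s,s'}|\le1/r$ for $s,s'\in J$.
\end{lemma}

\begin{proof}
The function $cR\,\zeta_{2R}(\cdot-x)$ belongs to $\calT(r,2R)$. Hence $\mu(B(x,R))\le CR^d+CrR^{d-1}$, which is the first bound. The first and second derivatives of $(1-\zeta_r)K$ are bounded by $C\max(|x|,r)^{-\beta}$ and $C\max(|x|,r)^{-\beta-1}$. Summing over dyadic annuli between $r$ and $1$, and using $\beta\le d$, we get the bounds on $\nabla b$ and $D^2b$.

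Next, $b-v=(\zeta_rK)*\rho-((1-\zeta_r)K)*w$, and the first term is at most $Cr^{d+1-\beta}\le Cr$. We decompose $(1-\zeta_r)K$ into the pieces $(\zeta_{2R}-\zeta_R)K$, with $R=2^jr<1$, and a remainder which is bounded in $C^2$. Each component of a piece belongs to $CR^{-\beta}\calT(r,2R)$, so it contributes at most $CR^{d-\beta}r\le Cr$. The remainder, cut off outside a ball containing $\supp w$, contributes at most $Cr$ as well. There are at most $C|\log r|$ terms.

The bounds on the flow follow from Gr\"onwall's lemma.
\end{proof}

\subsection{The short range interaction}

The next lemma excludes the strings of Section \ref{sec:exist}. It is the only place where $\beta<3$ is used. We set
$$
A=r^{-d-2}\sup_{z}\int_J\iint_{x\in B(z(s),r),\ y\ne x}\zeta_r(x-y)\,|x-y|^{2-\beta}\,\mu(s,dx)\mu(s,dy)\,ds,
$$
where the supremum is over all trajectories $z$ of $b$. This quantity is finite by Definition \ref{def:sol}.

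Let $R\ge r$ and let $z$ be such a trajectory. By Lemma \ref{lem:far}, $Y_{s,t}$ maps $B(z(s),R)$ into $B(z(t),2R)$. We cover the latter by balls of radius $r/2$ and follow their centres. We find that
\begin{equation}\label{cover}
\int_J\iint_{x\in B(z(s),R),\ y\ne x}\zeta_r(x-y)\,|x-y|^{2-\beta}\,d\mu\,d\mu\,ds\le CR^dr^2A .
\end{equation}

\begin{lemma}\label{lem:near}
Under \eqref{boot}, if $\theta$ is small enough, then $A\le C\sqrt\theta$.
\end{lemma}

\begin{proof}
Fix a trajectory $z$. Let $\tilde\mu(s)$ be $r^{-d}$ times the image of $\mu(s)$ under $x\mapsto(x-z(s))/r$. By Lemma \ref{lem:far}, it gives mass at most $C$ to every unit ball. With $\lambda=r^{d-\beta}\le1$, equation \eqref{split} becomes
\begin{equation}\label{rescaled}
\frac d{ds}\int\phi\,d\tilde\mu=\int\tilde b\cdot\nabla\phi\,d\tilde\mu-\frac\lambda2\iint\zeta(x-y)H_\phi\,d\tilde\mu\,d\tilde\mu,\qquad|\tilde b(s,x)|\le C|\log r|\,|x| .
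\end{equation}
On $J\times\{x\ne y\}$ we introduce the measure
$$
d\Theta=\lambda\,\zeta(x-y)\,|x-y|^{2-\beta}\,\tilde\mu(s,dx)\tilde\mu(s,dy)\,ds .
$$
Then $A$ is the supremum over $z$ of $\Theta(\{x\in B_1\})$, and $\Theta(\{x\in B_4\})\le CA$ by \eqref{cover}.

Since $\beta<3$, we can fix $\gamma$ with $1<\gamma<\min(2,4-\beta)$. For $0<\delta\le1$, the function $\psi(x)=(|x|^2+\delta^2)^{\gamma/2}$ satisfies $D^2\psi\ge c\,(|x|+\delta)^{\gamma-2}$, and $\psi$ and $\nabla\psi$ are locally bounded uniformly in $\delta$. Let $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$, and let
$$
\Phi(s)=\iint\chi(x)\chi(x')\psi(x-x')\,\tilde\mu(s,dx)\tilde\mu(s,dx')\in[0,C].
$$
The integrand is symmetric and is a limit in $C^2$ of finite sums of tensor products. Hence $\Phi$ is absolutely continuous. Its derivative is obtained by evaluating the right-hand side of \eqref{rescaled} at $\phi_{x'}=\chi\,\psi(\cdot-x')$ and integrating against $2\chi(x')\tilde\mu(dx')$. The term containing $\tilde b$ contributes at most $C|\log r|\,|J|\le C$ to the variation of $\Phi$ on $J$.

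For $x'\in B_3$ we have $D^2\phi_{x'}\ge\chi\,D^2\psi(\cdot-x')-C\mathbf 1_{B_3}$. Integrating along $[x,y]$, we get, for $0<|x-y|\le1$,
$$
H_{\phi_{x'}}(x,y)\ge|x-y|^{2-\beta}\Big(c\,\mathbf 1_{\{x\in B_1,\ |x'-x|\le|x-y|\}}\,(|x-y|+\delta)^{\gamma-2}-C\,\mathbf 1_{\{x\in B_4\}}\Big).
$$
We integrate $\Phi'$ over $J$ and let $\delta\to0$. This yields
\begin{equation}\label{three}
\int_{\{x\in B_1\}}G\,d\Theta\le C(1+A),\qquad G(s,x,y):=\frac{\tilde\mu(s)\big(\overline B(x,|x-y|)\big)}{|x-y|^{2-\gamma}} .
\end{equation}

Let $\Lambda>0$. By \eqref{three}, $\Theta(\{x\in B_1,\ G\ge\Lambda\})\le C(1+A)/\Lambda$. For fixed $s$, $x$ and $j\ge0$, consider the points $y$ with $2^{-j-1}<|x-y|\le2^{-j}$ and $G<\Lambda$. They lie in a nested union of balls centred at $x$, each of $\tilde\mu$-mass at most $\Lambda2^{-j(2-\gamma)}$. Their total mass obeys the same bound, and therefore
$$
\Theta(\{x\in B_1,\ G<\Lambda\})\le C|J|\,\Lambda\sum_{j\ge0}2^{-j(4-\beta-\gamma)}\le C\theta\Lambda .
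$$
Taking the supremum over $z$ and $\Lambda=\theta^{-1/2}$, we obtain $A\le C\sqrt\theta\,(1+A)$. Since $A$ is finite, the lemma follows.
\end{proof}

\subsection{Weak--strong stability}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
{\bf One time step.}
Assume \eqref{boot}. Let $R\ge r$ and $\phi\in\calT(r,R)$, and set $\phi_s=\phi\circ Y_{s,t}$. Then $\partial_s\phi_s+b\cdot\nabla\phi_s=0$ and $\phi_s/5\in\calT(r,2R)$, with support in a ball centred on a trajectory of $b$. From \eqref{split} and the equation for $\rho$,
$$
\int\phi\,dw(t)=\int\phi_{t_0}\,dw(t_0)+\int_J\!\int(b-v)\cdot\nabla\phi_s\,d\rho\,ds-\frac12\int_J\!\iint\zeta_r(x-y)H_{\phi_s}\,d\mu\,d\mu\,ds .
$$
The first term is at most $5(2R)^d\|w(t_0)\|_r$ in absolute value. The second is at most $C\theta rR^d$ by Lemma \ref{lem:far}. In the third, $|H_{\phi_s}|\le5r^{-1}|x-y|^{2-\beta}$, and $H_{\phi_s}$ vanishes unless $x$ or $y$ belongs to $\supp\phi_s$. By \eqref{cover} and Lemma \ref{lem:near}, this term is at most $C\sqrt\theta\,rR^d$. We can thus fix $\theta$, independently of $r$, so that \eqref{boot} implies
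$$
\|w(t)\|_r\le\frac L4\,\|w(t_0)\|_r+\frac r4,\qquad L:=20\cdot2^d .
$$
By continuity in time, we deduce that for $r\le e^{-1}$,
\begin{equation}\label{step}
\|w(t_0)\|_r\le\frac rL\quad\Longrightarrow\quad\|w(t)\|_r\le r\quad\text{for }t_0\le t\le\min\Big(T,\ t_0+\frac\theta{|\log r|}\Big).
\end{equation}

\medskip
{\bf Iteration.}
We may assume that $d_W(\mu(0),\rho(0))$ is small. Take any small $r_0>0$ with $r_0^{d+1}\ge d_W(\mu(0),\rho(0))$, so that $\|w(0)\|_{r_0}\le r_0$ by \eqref{compare}. Let $r_n=L^nr_0$. As long as $r_n\le e^{-1}$, \eqref{step} and the monotonicity of the norms give $\|w(t)\|_{r_n}\le r_n$ for $t\le\min(T,t_n)$, where
$$
t_n=\sum_{j=1}^n\frac\theta{|\log r_j|}\ge\frac{\theta}{\log L}\,\log\frac{|\log r_0|}{|\log r_n|}.
$$
Let $a=L^{-T/\theta}$, and let $n$ be the first index with $r_n\ge r_0^a$. For small $r_0$ we have $r_n\le Lr_0^a\le e^{-1}$ and $t_n\ge T$. By \eqref{compare}, $d_W(\mu(t),\rho(t))^2\le Cr_0^a$ on $[0,T]$. The theorem follows with $\kappa=a/(2d+2)$.
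\end{proof}

\subsection{Particle scheme and pointy regularizations}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Part (i) is Theorem \ref{thm:stab}, since $S_t\nu^N$ is a measure solution. The first claim in (ii) is Theorem \ref{thm:exist}.

For the second claim, let $\eta\in(0,1)$. Proposition \ref{prop:reach} gives $\nu'\in\calF$, supported in the convex hull of $\supp\rho(0)$, and $\tau<\eta$ such that $d_W(\nu',\rho(0))<\eta$ and $D(S_\tau\nu',\delta_{\bar x})<\eta$. Now $\nu'$ is the limit for $D$, as $N\to\infty$, of empirical measures of $N$ distinct points. By Lemma \ref{lem:cont}, these satisfy the same two inequalities for all large $N$. Moreover, $d_W(\cdot,\delta_{\bar x})$ is nonincreasing along solutions by \eqref{virial}. We conclude by letting $\eta$ tend to $0$ slowly as $N\to\infty$.
\end{proof}

Finally, we show that the solutions of Theorem \ref{thm:exist} cannot be discarded by asking that they be limits of solutions of regularized problems with converging data. Let $W$ be given by \eqref{power} with $\beta\ge3$. For $0<\eps\le1$, we define $W_\eps$ by $W_\eps(0)=0$ and
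$$
\nabla W_\eps(x)=\min\big(|x|^{1-\beta},\eps^{-1}\big)\frac x{|x|}.
$$
This potential is even, Lipschitz, semiconvex and $C^1$ away from the origin. By \cite{CJLV} and its erratum, the corresponding equation has a unique distributional solution for every datum in $\calP_2$. For data in $\calF$, it is given by the sticky particle semigroup $S^\eps_t$.

\begin{corollary}
Every particle solution $\rho$ is the limit in $\calP_2$ as $\eps\to0$, locally uniformly in $t\ge0$, of distributional solutions associated with the pointy potentials $W_\eps$.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{lem:cont} uses only the values of $g$ away from $0$, its monotonicity, and a lower bound $g(r)\ge c/r$ near $0$. These last two properties hold for $W_\eps$ uniformly in $\eps$, and $\nabla W_\eps=\nabla W$ outside a ball whose radius tends to $0$. The same proof therefore gives $S^\eps_t\nu\to S_t\nu$, locally uniformly in $t$, for each $\nu\in\calF$. Hence $S_t^\eps\rho(s)\to\rho(t+s)$ for each $s>0$, and it suffices to let $s=s(\eps)$ tend to $0$ slowly.
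\end{proof}

\appendix
\section*{Appendix: Technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:groups}]
Choose $r>0$ such that the sets $\Sigma_l$ are at mutual distance at least $4r$. As long as each group stays within distance $r$ of its set, the field generated by the other groups is bounded and Lipschitz on the convex set $\{\dist(\cdot,\Sigma_l)\le r\}$. Since the total mass is $1$, this holds with a constant $C_0$ depending only on the sets and on $g$.

Let $x_i$ be a particle of the $l$-th group at maximal distance from $\Sigma_l$. If this distance is positive, let $f$ be the gradient of $\dist(\cdot,\Sigma_l)$ at $x_i$. By convexity of the distance, $f\cdot(x_j-x_i)\le0$ for every $x_j$ in the group. Hence the forces inside the group do not increase the maximal distance, which grows at speed at most $C_0$. We can thus take $\tau_0=r/(2C_0)$. The last claim holds because the forces inside a group cancel in the motion of its barycentre.
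\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
{\bf Collapse of small groups.}
Fix distinct points $z_1,\dots,z_q$ and $m_*>0$. Suppose that, at some time, the particles form $q$ groups of mass at least $m_*$, contained in the balls $B(z_l,\delta)$. We claim that, if $\delta$ is small, each group merges into one particle within a time $C\delta$, and stays in $B(z_l,C'\delta)$ during that time.

We apply Lemma \ref{lem:groups} to fixed disjoint closed balls centred at the points $z_l$. The barycentre $\bar x$ of a group moves with speed at most $C_0$. Let $R=\max_i|x_i-\bar x|>0$ be the radius of the group. If $x_i$ attains the maximum, then $(x_i-\bar x)\cdot(x_i-x_j)\ge0$ for all $x_j$ in the group. Summing over the group, we get
$$
(x_i-\bar x)\cdot\sum_jm_jK(x_i-x_j)\ge g(2R)\sum_jm_j\,(x_i-\bar x)\cdot(x_i-x_j)\ge m_*\,g(2R)\,R^2 .
$$
Thus $R'\le-(m_*g(2R)-2C_0)R$ almost everywhere between collisions. By {\bf (A0)}, this is at most $-c<0$ for small $R$. The claim follows.

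\medskip
{\bf Induction on the collisions.}
Let $t_0=0$, let $t_1<\dots<t_p$ be the collision times of $\nu$, and let $t_{p+1}=\infty$. Suppose that, at some times $s_n\to t_j$, the measure $S_{s_n}\nu_n$ has as many atoms as $S_{t_j}\nu$, and that their masses and positions converge. For $j=0$ this holds by the first step.

Continuous dependence for \eqref{ode} then gives the convergence of the trajectories, and the absence of collisions for large $n$, on $[s_n,s]$ for any $s\in(t_j,t_{j+1})$. If $j<p$, the same is true on $[s_n,s_n']$ for a sequence $s_n'$ which increases slowly enough to $t_{j+1}$. At time $s_n'$ the first step applies around the atoms of $S_{t_{j+1}}\nu$, with radii $\delta_n\to0$. This gives the induction hypothesis at rank $j+1$.

We have shown that the trajectories converge locally uniformly in time. We have also shown that two particles of $\nu_n$ merge at time $t_j+o(1)$ when their limits merge at time $t_j$, and that they stay apart on $[0,T]$ for large $n$ when their limits do. The three assertions follow.
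\end{proof}

\end{document}
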